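\documentclass[12pt,fleqn]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Le}{\mathscr L}
\newcommand{\ZZ}{\widetilde Z}
\newcommand{\Me}{\mathfrak M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ts}{\tau_*}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{ttt}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{Morse--Sard theorem and Luzin $N$-property for Sobolev mappings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v:\R^n\to\R^d$, and let $E$ be a subset of $\{\rank\nabla v\le m\}$ whose Hausdorff measure $\Hm^\tau(E)$ is zero or finite. {\sl For which $\sigma$ must $\Hm^\sigma(v(E))$ vanish?} Ferone, Korobkov and Roviello answered this question for Sobolev, Bessel potential and Sobolev--Lorentz mappings. We give a short self-contained proof of their theorem, including all limiting cases and the Dubovitski\u{\i}--Fubini refinements.

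The earlier proof depends on Yomdin's entropy estimate for near-critical values of polynomials, a result of semialgebraic geometry. Here that estimate is derived in half a page from the area formula and B\'ezout's inequality. The analytic part is reduced to one approximation lemma and one covering lemma for dyadic cubes.
\end{abstract}

\section{Introduction}

By the theorem of Morse \cite{Morse} and Sard \cite{Sard}, the critical values of a $C^k$ mapping $v:\R^n\to\R^d$ form a Lebesgue null set as soon as $k\ge\max(1,n-d+1)$. Luzin's $N$-property also says that an image is null, but it assumes that the set is small rather than that the derivative is degenerate. The theorems below use both assumptions at once.

Fix integers $m\in\{0,\dots,n-1\}$ and $d\ge m$, and for a $C^1$ mapping put
\[
\ZZ_{v,m}=\{x\in\R^n:\rank\nabla v(x)\le m\}.
\]
As in \cite{FKR}, $v$ has the {\it $(\tau,\sigma,m)$-$N$-property} if $\Hm^\sigma(v(E))=0$ for every $E\subset\ZZ_{v,m}$ with $\Hm^\tau(E)=0$. The property is {\it strict} if $\Hm^\tau(E)<\infty$ is enough.

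Throughout, $k\ge1$ is an integer and $s=k+\alpha$. The class $C^{k,\alpha}$, $0<\alpha\le1$, consists of the $C^k$ mappings for which $|\nabla^kv(x)-\nabla^kv(y)|/|x-y|^\alpha$ is bounded. If this quotient also tends to zero uniformly as $|x-y|\to0$, we write $v\in C^{k,\alpha+}$. By $C^{k,0}$ we mean $C^k$.

\begin{ttt}[Bates and Moreira \cite{BM,Mor}]\label{T-H}
Let $v\in C^{k,\alpha}(\R^n,\R^d)$, $0\le\alpha\le1$, and $\tau\in[m,n]$. Then $v$ has the $(\tau,\sigma,m)$-$N$-property with $\sigma=m+(\tau-m)/s$. For $\tau>m$ it is strict in each of the cases
\[
1)\ \tau=n;\qquad 2)\ \alpha=0;\qquad 3)\ v\in C^{k,\alpha+}.
\]
\end{ttt}

Ferone, Korobkov and Roviello \cite{FKR} found the counterpart of this theorem for Sobolev mappings. The aim of this paper is to prove it by a short and direct argument.

\subsection{The Morse--Sard--Luzin theorem for Sobolev classes}

Let $0\le\alpha<1$, and let $G_s$ be the Bessel kernel, $\widehat{G_s}(\xi)=(1+4\pi^2|\xi|^2)^{-s/2}$. The spaces $\Le^s_p$ and $\Le^s_{p,1}$ consist of the convolutions $G_s*g$ with $g$ in $L_p$ and in the Lorentz space $L_{p,1}$, respectively. Put
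\[
\ts=n-(s-1)p .
\]
We consider $v:\R^n\to\R^d$ and $\tau\ge m$ in one of three situations:
\begin{itemize}
\item[(S)] $1<p<\infty$, \ $sp>n$, \ $v\in\Le^s_p$, \ $\tau>\ts$;
\item[(L)] $1<p<\infty$, \ $sp\ge n$, \ $v\in\Le^s_{p,1}$, \ $\tau\ge\ts$;
\item[(W)] $p=1$, \ $s=k\ge n$, \ $v\in W^k_1$, \ $\tau\ge\ts$.
\end{itemize}
In each of them $v$ has a continuous representative, which is the one we use. Let $A_v$ be the set of points at which $v$ is not differentiable or which are not Lebesgue points of $\nabla v$. All such points are counted as critical:
\[
\ZZ_{v,m}=A_v\cup\{x\notin A_v:\rank\nabla v(x)\le m\}.
\]
The role of the smoothness $s$ in Theorem~\ref{T-H} is now played by
\begin{equation}\label{gamma}
\gamma=s-\frac{n-\tau}p=1+\frac{\tau-\ts}p\ \ge1 .
\end{equation}

\begin{ttt}[{\cite[Theorems 1.2 and 1.3]{FKR}}]\label{T-S}
Assume {\rm(S)}, {\rm(L)} or {\rm(W)}. If $\tau>m$, then $v$ has the strict $(\tau,\sigma,m)$-$N$-property with
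\[
\sigma=m+\frac{\tau-m}\gamma=m+\frac{p(\tau-m)}{\tau+sp-n}.
\]
If $\tau=m$, then $v$ has the $(m,m,m)$-$N$-property.
\end{ttt}

\subsection{Some historical remarks}

For $C^k$ mappings and $\tau=n$ the result goes back to Dubovitski\u{\i} and Federer, see \cite[3.4.3]{Fed}. De Pascale \cite{DeP} proved the Morse--Sard theorem in $W^k_p$ for $p>n$, and Figalli \cite{Fig} gave a simple proof in that range. The limiting spaces were reached by Bourgain, Korobkov and Kristensen \cite{BKK} and by Korobkov and Kristensen \cite{KK}. Related $N$-properties were announced in \cite{Alb}. The case $\tau=n$ of Theorem~\ref{T-S} is contained in \cite{HKK,FKR-MS}.

The proof in \cite{FKR} assembles the estimates on cubes from \cite{FKR-MS}, the $N$-properties from \cite{FKR-N}, results on the size of $A_v$, and a Fubini type theorem from \cite{HKK}. Behind these stand Yomdin's entropy estimate \cite{Yom} and the Choquet integral inequalities of Adams \cite{Ad} and of \cite{KK}. The case $\tau=n$ requires a separate argument.

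We keep the general plan of \cite{Yom,BKK,HKK}: approximate $v$ by a polynomial on each cube, count the near-critical values of the polynomial, and cover the level sets of a maximal function of the remainder. However, none of the results just listed is assumed. There are three simplifications.

\begin{itemize}
\item Yomdin's estimate is obtained without semialgebraic geometry (Lemma~\ref{L-poly}). We minimize a tilted penalty function and apply the area formula to the set of minimizers, as in the Alexandrov--Bakelman--Pucci principle \cite[\S9.1]{GT}. Combining the area formula with B\'ezout's inequality is a familiar device, see e.g.\ \cite{Gr}, but we have not seen it used for this purpose. For a different derivation, from the Yomdin--Gromov algebraic lemma, see \cite{Bur}.

\item The function spaces enter through one approximation lemma (Lemma~\ref{L-appr}). With a covering lemma (Lemma~\ref{L-cover}), it controls both the regular critical points and the set $A_v$.

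\item For Sobolev mappings, strictness comes from subtracting a smooth mapping. Hence $\tau=n$ needs no separate treatment, and neither a coarea formula nor a Luzin type approximation is used.
\end{itemize}

\subsection{Dubovitski\u{\i}--Fubini type properties}

Dubovitski\u{\i} \cite{Du} observed that even when the set of critical values is large, almost every fibre meets the critical set in a small set. The following refinements of this kind are Theorems 1.6--1.8 of \cite{FKR}. They are the statements we shall prove.

\begin{ttt}[Sobolev and Sobolev--Lorentz cases]\label{T-SD}
Assume {\rm(S)}, {\rm(L)} or {\rm(W)}. Let $q\in[m,\sigma]$, $\mu=\tau-m-\gamma(q-m)$ and $E\subset\ZZ_{v,m}$. If $\Hm^\tau(E)=0$, or if $q>m$ and $\Hm^\tau(E)<\infty$, then
\begin{equation}\label{dub}
\Hm^\mu(E\cap v^{-1}(y))=0\qquad\text{for $\Hm^q$-almost all }y\in\R^d .
\end{equation}
\end{ttt}

\begin{ttt}[Smooth case]\label{T-HD}
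Let $v,\tau,\sigma$ be as in Theorem~\ref{T-H}. Let $q\in[m,\sigma]$, $\mu=\tau-m-s(q-m)$ and $E\subset\ZZ_{v,m}$. Then \eqref{dub} holds if $\Hm^\tau(E)=0$. It also holds if $q>m$, $\Hm^\tau(E)<\infty$ and one of the conditions {\rm 1)--3)} is satisfied.
\end{ttt}

For $q=\sigma$ we have $\mu=0$, and \eqref{dub} says that $\Hm^\sigma(v(E))=0$. So Theorems \ref{T-H} and \ref{T-S} are special cases. For $q=0$ we have $\mu=\tau$ and there is nothing to prove. From now on $q>0$, and therefore $\tau\ge\sigma\ge q>0$.

\section{Preliminaries}

The letters $Q,R$ denote dyadic cubes $2^{-j}(z+[0,1)^n)$ with $j\ge0$ and $z\in\Z^n$. The side of $Q$ is $\ell(Q)$, and $Q_0=[0,1)^n$. We write $|S|$ for Lebesgue measure, $\avg fS$ for the mean of $f$ over $S$, and $\Hm^t_\infty$ for Hausdorff content. Balls are open. The constants in $\lesssim$ depend only on the numerical parameters, including the number $L$ below.

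Let $Y=L_p$ in case (S) and $Y=L_{p,1}$ in case (L), where
\[
\|g\|_{L_{p,1}}=\int_0^\infty|\{|g|>\lambda\}|^{1/p}\,d\lambda ,
\]
and put $\|G_s*g\|=\|g\|_Y$. In case (W), $\|\cdot\|$ is the norm of $W^k_1$. In all cases smooth mappings are dense and $\|\nabla v\|_{L_p}\lesssim\|v\|$, see \cite[Ch.~V]{St}. By Poincar\'e's inequality, the derivative of $v$ at a point outside $A_v$ equals the Lebesgue value of $\nabla v$ there. For $L\in\mathbb N$ put
\[
Z_L=\{x\notin A_v:\ \rank\nabla v(x)\le m,\ |\nabla v(x)|\le L\}.
\]

Besides the area formula and the standard Poincar\'e and Sobolev inequalities, we use four classical facts.

\begin{itemize}
\item[(A)] {\it B\'ezout's inequality} \cite[\S11.5]{BCR}. If $F:\R^N\to\R^N$ is a polynomial mapping of degree at most $D$, then each equation $F(\zeta)=y$ has at most $D^N$ solutions with $\det\nabla F(\zeta)\ne0$. By the area formula, for open $\Omega$,
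\[
|F(\Omega)|\le\int_\Omega|\det\nabla F|\le D^N|F(\Omega)| .
\]
\item[(B)] {\it Frostman's lemma} \cite[Theorem 8.8]{Mat}. A Borel set of positive $\Hm^q$ measure carries a nonzero measure $\nu$ with $\nu(B(y,\rho))\le\rho^q$ for all balls.
\item[(C)] The Hardy--Littlewood maximal operator $M$ is bounded on $L_p$ and on $L_{p,1}$ for $1<p<\infty$.
\item[(D)] {\it Maz'ya's trace inequality} \cite[\S1.4.3]{Maz}, needed only for $W^n_1$. If $n\ge2$ and $\nu$ is absolutely continuous with $\nu(B(x,r))\le r$ for all balls, then $\int|f|\,d\nu\lesssim\|f\|_{W^{n-1}_1(\R^n)}$.
\end{itemize}

\subsection{A Fubini type lemma}

For $E\subset\R^n$ let
\[
\Phi(E)=\inf\sum_ir_i^\mu\rho_i^q ,
\]
where the infimum is over the countable covers of $\{(x,v(x)):x\in E\}$ by products $B(x_i,r_i)\times B(y_i,\rho_i)$. This set function is monotone and countably subadditive. Both it and the next lemma come from \cite{HKK}; compare \cite[2.10.25]{Fed}.

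\begin{lem}\label{L-fub}
If $\Phi(E)=0$, then \eqref{dub} holds.
\end{lem}

\begin{proof}
For each $j\ge1$ take a cover with $\sum_ir_{ij}^\mu\rho_{ij}^q<2^{-j}$, and put $f_j=\sum_ir_{ij}^\mu1_{B(y_{ij},\rho_{ij})}$. Every measure $\nu$ with the growth bound in (B) satisfies $\int\sum_jf_j\,d\nu\le1$. Hence the Borel set $\{\sum_jf_j=\infty\}$ is $\Hm^q$-null. For $y$ outside it, $f_j(y)\to0$. The balls $B(x_{ij},r_{ij})$ that contribute to $f_j(y)$ cover $E\cap v^{-1}(y)$. So this set is $\Hm^\mu$-null if $\mu>0$, and empty if $\mu=0$.
\end{proof}

\subsection{The choice of exponents}

Put $\kappa=\mu+q$. In the Sobolev cases put also $\theta=(q-m)/p$. From \eqref{gamma} and $q\le\sigma$ we get
\begin{equation}\label{kappa}
\kappa=(1-\theta)\tau+\theta\ts,\qquad 0\le\theta\le\frac{\tau-m}{\tau+sp-n}\le1 ,
\end{equation}
and $\theta<1$ in case (S). Since $p-\ts=sp-n$, it follows that $\min(\kappa,p)\ge\ts$, with strict inequality in case (S).

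We fix an auxiliary dimension $t$ as follows. If $s=1$, then $t=\ts=n$. If $s>1$ and $\ts>0$ in case (L) or (W), then $t=\ts$. Otherwise $t$ is slightly larger than $\max(\ts,0)$. Thus
\begin{equation}\label{t}
t>0,\qquad \ts\le t\le\min(\kappa,p),\qquad t<n\ \text{ if }s>1 .
\end{equation}
The elementary case $n=k=p=1$ is excluded until the end of Subsection~\ref{SS-end}. With this exclusion, $t=n$ implies $p>1$.

Let $\Me(Q)$ be the set of absolutely continuous measures $\nu\ge0$ on $Q$ such that $\nu(R)\le\ell(R)^t$ for all $R\subset Q$.

\subsection{A covering lemma}

The next lemma is a dyadic form of the duality in \cite{Ad}. Its proof applies Melnikov's packing argument (see \cite{OV}) to all levels at once.

\begin{lem}\label{L-cover}
Let $f\ge0$, $a>0$, and suppose that $\int_Qf^p\,d\nu\le a^p\ell(Q)^t$ for all $\nu\in\Me(Q)$. Then there are families $\cF_0,\cF_1,\dots$ of dyadic subcubes of $Q$ such that every $R\subset Q$ with $\avg fR>2^ja$ lies in a cube of $\cF_j$, and
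\[
\sum_{j\ge0}2^{jp}\sum_{R\in\cF_j}\ell(R)^t\lesssim\ell(Q)^t .
\]
\end{lem}

\begin{proof}
By scaling, let $Q=Q_0$ and $a=1$. Put $\cR_j=\{R\subset Q:\avg fR>2^j\}$. If $t=n$, take for $\cF_j$ the maximal cubes of $\cR_j$ and use (C).

Let $t<n$. Denote by $c_j$ the infimum of $\sum_{R\in\cF}\ell(R)^t$ over the families $\cF$ such that each cube of $\cR_j$ lies in a cube of $\cF$. It suffices to bound $\sum_{j=0}^J2^{jp}c_j$ independently of $J$.

For a family $\cS$ write $\cS[R]=\sum_{R'\in\cS,\,R'\subset R}\ell(R')^t$. Call $\cS$ {\it thin} if $\cS[R]\le2\ell(R)^t$ for all $R$. Adding cubes one at a time, choose successively
\[
\cS_J\subset\cS_{J-1}\subset\dots\subset\cS_0
\]
so that $\cS_j$ is a maximal thin subfamily of $\cR_j$. Every $R'\in\cR_j$ lies in a cube $R\subset Q$ with $\cS_j[R]\ge\ell(R)^t$. Indeed, if $R'\in\cS_j$, take $R=R'$. Otherwise adding $R'$ destroys thinness, so $\cS_j[R]+\ell(R')^t>2\ell(R)^t$ for some $R\supset R'$. The maximal cubes with $\cS_j[R]\ge\ell(R)^t$ are disjoint, whence $c_j\le\cS_j[Q]$.

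Let $d\nu=\sum_{R\in\cS_0}\ell(R)^{t-n}1_R\,dx$. Since $R\in\cS_j$ implies $2^j<\avg fR$, Jensen's inequality gives
\[
\sum_{j=0}^J2^{jp}c_j\le\sum_{R\in\cS_0}\ell(R)^t\sum_{j:\,R\in\cS_j}2^{jp}
\le2\sum_{R\in\cS_0}\ell(R)^t\avg fR^p\le2\int_Qf^p\,d\nu .
\]
Finally, $t<n$ gives $\nu(R)\le\cS_0[R]+\sum_{R'\supsetneq R}\ell(R')^{t-n}|R|\lesssim\ell(R)^t$. So a fixed multiple of $\nu$ belongs to $\Me(Q)$, and the last integral is $\lesssim1$.
\end{proof}

\section{Estimates of the critical values on cubes}

\subsection{Estimates for polynomials}

Let $P:\R^n\to\R^d$ be a polynomial mapping of degree at most $k$. Let $\Delta_I(x)$ be the $d\times d$ minors of the $d\times(n+d)$ matrix $(\nabla P(x),\,\mathrm{Id})$, indexed by the $d$-element sets $I$ of columns, and put $J_P=(\sum_I\Delta_I^2)^{1/2}$. By the Cauchy--Binet formula,
\[
J_P^2=\det(\mathrm{Id}+\nabla P\,\nabla P^{T})=\prod_{i=1}^d(1+\lambda_i^2),
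\]
where $\lambda_1\ge\dots\ge\lambda_d$ are the singular values of $\nabla P$. Here is Yomdin's estimate \cite{Yom} in the form we need.

\begin{lem}\label{L-poly}
Let $A\ge1$ and $K=\{x:|x|\le1,\ J_P(x)\le A\}$. Then $P(K)$ can be covered by at most $C(n,d,k)\,A$ balls of radius $2$.
\end{lem}

\begin{proof}
Let $V=\{y:\dist(y,P(K))<1\}$. The unit balls centred at a maximal $2$-separated subset of $P(K)$ are disjoint and lie in $V$. So it suffices to show that $|V|\lesssim A$.

Let $B$ be the unit ball of $\R^n$. For $\zeta=(x,z)\in\R^n\times\R^d$ define polynomial mappings
\[
w(x)=|x|^2+A^{-2}J_P(x)^2,\qquad \Xi(\zeta)=\nabla w(x)-2\nabla P(x)^Tz,
\]
\[
F(\zeta)=\bigl(P(x)+z,\ \Xi(\zeta)\bigr),
\]
and the open set
\[
\Omega=\{\zeta:\ |x|<3,\ |z|<3,\ J_P(x)<3A,\ \Xi(\zeta)\in B\}.
\]

We claim that $F(\Omega)\supset V\times B$. Given $y\in V$ and $\xi\in B$, the function
\[
\varphi(x)=|y-P(x)|^2+w(x)-\xi\cdot x
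\]
tends to $+\infty$ at infinity, so it attains its minimum at some point $x$. Put $z=y-P(x)$. The equation $\nabla\varphi(x)=0$ says exactly that $F(x,z)=(y,\xi)$. At a point $x_0\in K$ with $|y-P(x_0)|<1$ we have $\varphi(x_0)\le4$. Hence
\[
|z|^2+A^{-2}J_P(x)^2+\bigl(|x|-\tfrac12\bigr)^2\le\varphi(x)+\tfrac14\le\tfrac{17}4 ,
\]
and so $(x,z)\in\Omega$. This proves the claim.

The first $d$ rows of $\nabla F$ form the matrix $(\nabla P,\,\mathrm{Id})$. Expanding the determinant along them gives
\[
\det\nabla F=\sum_I\Delta_I\,\det\nabla F_I,\qquad\text{where }F_I(\zeta)=\bigl((\zeta_i)_{i\in I},\ \Xi(\zeta)\bigr).
\]
On $\Omega$ we have $|\Delta_I|\le3A$. Each $F_I$ has degree at most $2dk$ and maps $\Omega$ into $(-3,3)^d\times B$. Therefore, by (A),
\[
|V|\,|B|\le\int_\Omega|\det\nabla F|\le3A\sum_I\int_\Omega|\det\nabla F_I|
\le3A\binom{n+d}d(2dk)^{n+d}\,6^d\,|B| .\qedhere
\]
\end{proof}

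\begin{lem}\label{L-piece}
Let $D\subset R\cap Z_L$, $\lambda>0$ and $u=v-P$, where $\deg P\le k$. If $|\nabla u|\le\lambda$ on $D$ and $\diam u(D)\le\lambda\ell(R)$, then
\[
\Phi(D)\lesssim\ell(R)^\kappa(\lambda^{q-m}+\lambda^q).
\]
\end{lem}

\begin{proof}
Let $x_R$ be the centre of $R$ and $r=\sqrt n\,\ell(R)$. On $D$ the first $m$ singular values of $\nabla P=\nabla v-\nabla u$ are at most $L+\lambda$, and the others are at most $\lambda$. Apply Lemma~\ref{L-poly} to $x\mapsto P(x_R+rx)/(\lambda r)$ with $A=2^d(2+L/\lambda)^m$. It covers $P(D)$ by $\lesssim1+\lambda^{-m}$ balls of radius $2\lambda r$. Then $v(D)$ is covered by the same number of balls of radius $3\lambda r$, and $\Phi(D)\lesssim(1+\lambda^{-m})\,r^\mu(\lambda r)^q$.
\end{proof}

\subsection{Approximation of Sobolev mappings by polynomials}

For a cube $Q$ of side $\ell$ define
\[
a_v(Q)=\inf_{\deg P\le k}\Bigl[\ell^{-1}\sup_Q|v-P|+\sup_{\nu\in\Me(Q)}\Bigl(\ell^{-t}\int_Q|\nabla(v-P)|^p\,d\nu\Bigr)^{1/p}\Bigr],
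\]
\[
\omega_v(Q)=a_v(Q)^p\,\ell^{\ts}.
\]
Note that $a_v(Q)$ is a seminorm in $v$.

\begin{lem}\label{L-appr}
For every family of disjoint cubes $Q_i\subset Q_0$:
\begin{itemize}
\item[\rm(i)] $\sum_i\omega_v(Q_i)\lesssim\|v\|^p$;
\item[\rm(ii)] $\sum_i\omega_v(Q_i)\to0$ as $\sup_i\ell(Q_i)\to0$, uniformly over such families.
\end{itemize}
\end{lem}

In case (L) this contains a local version of the trace inequality of \cite{KK}. Another short proof of that inequality, based on a theorem of Sawyer, is given in \cite{MPS}.

\begin{proof}
{\it Part {\rm(i)}, cases {\rm(S)} and {\rm(L)}.} Let $v=G_s*g$, $h=Mg$ and $h_R=\inf_Rh$. Fix $Q$ of side $\ell$, write $\|h\|_{Y(Q)}=\|h1_Q\|_Y$, and for $b>0$ put
\[
T_b=\sum_{R\subset Q}\ell(R)^b\,h_R\,1_R .
\]

{\it Step 1: a pointwise bound.} Let $g_\rho$ be the convolution of $g$ with the Gaussian $(4\pi\rho^2)^{-n/2}e^{-|x|^2/4\rho^2}$. Taking Fourier transforms, one checks that
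\[
v=\frac2{\Gamma(s/2)}\int_0^\infty\rho^{s-1}e^{-\rho^2}g_\rho\,d\rho=v_1+v_2,
\]
where $v_1$ and $v_2$ are the parts with $\rho\le\ell$ and $\rho>\ell$. The $l$-th derivatives of the Gaussian are $\lesssim\rho^{-n-l}(1+|x|/\rho)^{-n-1}$. Hence, for $0\le l\le k+1$,
\begin{equation}\label{gauss}
|\nabla^lg_\rho|\lesssim\rho^{-l}h_R\quad\text{on $R$, whenever }\ell(R)\le2\rho .
\end{equation}
Since $s<k+1$, this gives $|\nabla^{k+1}v_2|\lesssim\ell^{s-k-1}h_Q$ on $Q$. Let $P$ be the Taylor polynomial of $v_2$ of degree $k$ at the centre of $Q$. Then $|\nabla^l(v_2-P)|\lesssim\ell^{s-l}h_Q$ on $Q$ for $l=0,1$. To estimate $v_1$ at $x\in Q$, apply \eqref{gauss} on the intervals $\ell(R)/2<\rho\le\ell(R)$, where $x\in R\subset Q$. Altogether, almost everywhere in $Q$,
\begin{equation}\label{point}
|v-P|\lesssim T_s,\qquad\text{and}\qquad|\nabla(v-P)|\lesssim T_{s-1}\ \text{ if }s>1 .
\end{equation}

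{\it Step 2: a trace bound.} Let $\nu$ be any measure with $\nu(R)\le\ell(R)^\beta$ for all $R\subset Q$, and let $\varepsilon=b+(\beta-n)/p$. Assume $\varepsilon>0$ in case (S) and $\varepsilon\ge0$ in case (L). Then
\begin{equation}\label{trace}
\|T_b\|_{L_p(\nu)}\lesssim\ell^\varepsilon\|h\|_{Y(Q)} .
\end{equation}
To see this, note that $\ell(R)^{bp}\nu(R)\le\ell(R)^{\varepsilon p}|R|$. In case (S), the part of $T_b$ formed by the cubes of side $\rho$ therefore has norm at most $\rho^\varepsilon\|h\|_{L_p(Q)}$, and we sum a geometric series. In case (L), write
\[
T_b=\int_0^\infty\sum_{R\subset Q,\ h_R>\lambda}\ell(R)^b1_R\ d\lambda .
\]
Since $b>0$, the integrand is $\lesssim\sum_{R'}\ell(R')^b1_{R'}$, where $R'$ runs over the maximal cubes in the sum. These are disjoint subsets of $Q\cap\{h>\lambda\}$. So the $L_p(\nu)$ norm of the integrand is $\lesssim\ell^\varepsilon|Q\cap\{h>\lambda\}|^{1/p}$, and integration in $\lambda$ gives \eqref{trace}.

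{\it Step 3: summation.} Use \eqref{point} and \eqref{trace} with $b=s$, $\beta=0$ and a Dirac measure. Here $\varepsilon=s-n/p=1-\ts/p$, so
\[
\ell^{-1}\sup_Q|v-P|\lesssim\ell^{-\ts/p}\|h\|_{Y(Q)} .
\]
If $s>1$, use them also with $b=s-1$, $\beta=t$, for which $\varepsilon=(t-\ts)/p$. This yields $\omega_v(Q)\lesssim\|h\|_{Y(Q)}^p$. If $s=1$, then $t=\ts=n$, every $\nu\in\Me(Q)$ has density at most $1$, and $P$ is affine. Poincar\'e's inequality gives $|\nabla P|\lesssim\ell^{-1}\sup_Q|v-P|+\avg{|\nabla v|}Q$. Thus for all $s\ge1$,
\[
\omega_v(Q)\lesssim\|h\|_{Y(Q)}^p+\|\nabla v\|_{L_p(Q)}^p .
\]
For disjoint cubes, $\sum_i\|h\|^p_{Y(Q_i)}\le\|h\|_Y^p$; for $Y=L_{p,1}$ this is Minkowski's integral inequality. Now (i) follows from (C).

{\it Part {\rm(i)}, case {\rm(W)}.} It suffices to show that $\omega_v(Q)\lesssim\|\nabla^kv\|_{L_1(Q)}$, and by scaling we may take $Q=Q_0$. Poincar\'e's inequality provides $P$ with $\|v-P\|_{W^k_1(Q)}\lesssim\|\nabla^kv\|_{L_1(Q)}$. The embedding $W^n_1(Q)\subset L_\infty(Q)$ bounds $v-P$, and if $k>n$ it bounds $\nabla(v-P)$ as well. If $k=n\ge2$, then $t=1$, and we apply (D) to an extension of $\nabla(v-P)$ to $\R^n$.

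{\it Part {\rm(ii)}.} For smooth $w$, Taylor's formula gives $a_w(Q)\le C_w\ell(Q)^k$ for $Q\subset Q_0$, that is, $\omega_w(Q)\le C_w^p\,\ell(Q)^{(1-\alpha)p}|Q|$. By (i),
\[
\sum_i\omega_v(Q_i)\lesssim\|v-w\|^p+C_w^p\sup_i\ell(Q_i)^{(1-\alpha)p},
\]
and $\|v-w\|$ can be made arbitrarily small.
\end{proof}

\subsection{Estimates for Sobolev mappings}

\begin{lem}\label{L-cube}
If $\omega_v(Q)\le1$, then
\[
\Phi(Q\cap Z_L)\lesssim\bigl(\ell(Q)^\tau\bigr)^{1-\theta}\,\omega_v(Q)^\theta+\omega_v(Q),
\]
with the convention $0^0=1$.
\end{lem}

\begin{proof}
Let $\ell=\ell(Q)$ and $a>a_v(Q)$. Choose $P$ so that $u=v-P$ satisfies $\int_Q|\nabla u|^p\,d\nu\le a^p\ell^t$ for all $\nu\in\Me(Q)$. Take the families $\cF_j$ of Lemma~\ref{L-cover} for $f=|\nabla u|$, and add $\cF_{-1}=\{Q\}$. Put
\[
f^*(x)=\sup_{R:\ x\in R\subset Q}\avg fR .
\]
A point $x\in Q\cap Z_L$ is a Lebesgue point of $\nabla u$, so $|\nabla u(x)|\le f^*(x)<\infty$. Hence $Q\cap Z_L$ is covered by the sets
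\[
D_{j,R}=R\cap Z_L\cap\{f^*\le2^{j+1}a\},\qquad j\ge-1,\quad R\in\cF_j .
\]
Summing Poincar\'e's inequality over the dyadic cubes that shrink from $R$ to $x$, we get $|u(x)-\avg uR|\lesssim\ell(R)f^*(x)$ for $x\in R$. So Lemma~\ref{L-piece} applies to $D_{j,R}$ with $\lambda=C2^{j+1}a$. Since $q\le\kappa$,
\[
\Phi(Q\cap Z_L)\lesssim(a^{q-m}+a^q)\sum_{j\ge-1}\sum_{R\in\cF_j}\bigl(2^{j+1}\ell(R)\bigr)^\kappa .
\]
Since $t\le\kappa$ and $t\le p$, the double sum is at most $\bigl(\sum_j\sum_R2^{(j+1)p}\ell(R)^t\bigr)^{\kappa/t}\lesssim\ell^\kappa$. Letting $a\downarrow a_v(Q)$, we obtain
\[
\Phi(Q\cap Z_L)\lesssim\ell^\kappa a^{q-m}+\ell^\kappa a^q\qquad\text{with }a=a_v(Q).
\]
By \eqref{kappa}, the first term equals $(\ell^\tau)^{1-\theta}\omega_v(Q)^\theta$. If $a\le1$, it dominates the second term. If $a>1$, note that $(a\ell)^p=\omega_v(Q)\,\ell^{p-\ts}\le1$. Then \eqref{t} gives
\[
\ell^\kappa a^q\le(a\ell)^\kappa\le(a\ell)^t\le a^p\ell^{\ts}=\omega_v(Q).\qedhere
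\]
\end{proof}

\section{Proofs of the main results}

By Lemma~\ref{L-fub} we have to show that $\Phi(E)=0$. By countable subadditivity and translation we may assume that $E\subset Q_0$.

\subsection{The irregular points}

We first remove $A_v$. The following facts are known \cite{KK,HKK,FKR-N}, but here they come directly from Lemmas \ref{L-cover} and \ref{L-appr}.

\begin{lem}\label{L-bad}
The set $A=A_v\cap Q_0$ satisfies $\Hm^t(A)=0$ and $\Phi(A)=0$.
\end{lem}

\begin{proof}
For $u$ in the same space as $v$ put
\[
Nu(x)=\sup_{0<r\le1/6}\Bigl(\avg{|\nabla u|}{B(x,r)}+r^{-1}\diam u(B(x,r))\Bigr).
\]

{\it Step 1.} We show that for all $\lambda>0$
\begin{equation}\label{weak}
\Hm^t_\infty(\{x\in Q_0:Nu(x)>\lambda\})\lesssim(\|u\|/\lambda)^p .
\end{equation}
We use the well-known one-third trick. A ball of radius $r\le1/6$ lies in a cube $R+e/3$ with $e\in\{0,1\}^n$ and $6r\le\ell(R)<12r$, because the grids $\ell(R)\Z$ and $\ell(R)\Z+\frac13$ are $\ell(R)/3$ apart. The norm is translation invariant. So it suffices to bound the content of the union of the cubes $R\subset Q_0$ with $\avg{|\nabla u|}R+\ell(R)^{-1}\diam u(R)>\lambda$.

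Let $P$ be a polynomial almost realizing $a_u(R)$. The measure $\ell(R)^{t-n}dx$ belongs to $\Me(R)$, and all norms on polynomials of bounded degree are equivalent. Hence, up to an arbitrarily small error,
\begin{equation}\label{gradP}
\sup_R|\nabla P|\lesssim\avg{|\nabla P|}R\le\avg{|\nabla u|}R+a_u(R).
\end{equation}
It follows that $\ell(R)^{-1}\diam u(R)\lesssim\avg{|\nabla u|}R+a_u(R)$. Thus only two kinds of cubes have to be considered. The maximal cubes with $a_u(R)>\lambda$ satisfy, by Lemma~\ref{L-appr}(i),
\[
\sum\ell(R)^t\le\sum\ell(R)^{\ts}\le\lambda^{-p}\sum\omega_u(R)\lesssim(\|u\|/\lambda)^p .
\]
Next, \eqref{gradP} for $R=Q_0$ and Lemma~\ref{L-appr}(i) give $\int_{Q_0}|\nabla u|^p\,d\nu\lesssim\|u\|^p$ for all $\nu\in\Me(Q_0)$. By Lemma~\ref{L-cover}, the union of the cubes with $\avg{|\nabla u|}R>\lambda$ also has content $\lesssim(\|u\|/\lambda)^p$. This proves \eqref{weak}.

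{\it Step 2.} Take smooth $w_i$ with $\|v-w_i\|\le4^{-i}$. By \eqref{weak} with $\lambda=2^{-i}$, we have $N(v-w_i)(x)\to0$ for $\Hm^t$-almost all $x\in Q_0$. At such a point $\nabla w_i(x)$ converges to a linear map $\Lambda$, since $|\nabla(w_i-w_j)(x)|\le N(w_i-w_j)(x)$. Moreover, for every $i$,
\begin{multline*}
\limsup_{r\to0}\Bigl(\avg{|\nabla v-\Lambda|}{B(x,r)}+r^{-1}\diam\,(v-\Lambda)(B(x,r))\Bigr)\\
\le N(v-w_i)(x)+3|\nabla w_i(x)-\Lambda| .
\end{multline*}
The right side tends to zero, so $x\notin A_v$. Thus $\Hm^t(A)=0$.

{\it Step 3.} Let $\eta>0$ be small. Choose a smooth $w$ with $\|v-w\|\le\eta$, and then $\lambda\ge1$ with $Nw\le\lambda$ on $Q_0$. By \eqref{weak} and Step~2, the set $A\cup\{x\in Q_0:Nv(x)>2\lambda\}$ is covered by cubes $R_i\subset Q_0$ with
\[
\sum_i\ell(R_i)^t\lesssim(\eta/\lambda)^p .
\]
Replace these cubes by the maximal dyadic cubes contained in their union. Comparing volumes and using $t\le n$, we see that the sum does not increase. In particular all $R_i$ are small. The parent of each $R_i$ now contains a point with $Nv\le2\lambda$, so $\diam v(R_i)\lesssim\lambda\ell(R_i)$. By \eqref{t} and $\lambda\ge1$,
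\[
\Phi(A)\lesssim\sum_i\bigl(\lambda\ell(R_i)\bigr)^\kappa\le\Bigl(\lambda^p\sum_i\ell(R_i)^t\Bigr)^{\kappa/t}\lesssim\eta^{p\kappa/t}.
\]
Let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{T-S} and \ref{T-SD}}\label{SS-end}

By Lemma~\ref{L-bad} and countable subadditivity we may assume that $E\subset Q_0\cap Z_L$. For $\delta>0$, cover $E$ by disjoint cubes $Q_i\subset Q_0$ with
\begin{equation}\label{cover}
\ell(Q_i)<\delta,\qquad\sum_i\ell(Q_i)^\tau\lesssim\Hm^\tau(E)+\delta .
\end{equation}
By Lemma~\ref{L-appr}(ii), $\varepsilon_\delta=\sum_i\omega_v(Q_i)$ tends to zero with $\delta$. For small $\delta$, Lemma~\ref{L-cube} and H\"older's inequality give
\[
\Phi(E)\lesssim\bigl(\Hm^\tau(E)+\delta\bigr)^{1-\theta}\,\varepsilon_\delta^{\,\theta}+\varepsilon_\delta .
\]
If $q>m$, then $\theta>0$, and the right side tends to zero because $\Hm^\tau(E)<\infty$. If $q=m$, then $\theta=0$, and it tends to zero because $\Hm^\tau(E)=0$. Hence $\Phi(E)=0$.

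It remains to consider $n=k=p=1$. Then $v$ is absolutely continuous, $m=0$, $0<q\le1$ and $\mu=\tau(1-q)\ge1-q$. Since $v'=0$ almost everywhere on $\ZZ_{v,0}$, for any $\eta>0$ the set $E$ lies in an open set $U\subset(-1,1)$ with $\int_U|v'|<\eta$. Covering $E$ by the components $I_i$ of $U$, we get
\[
\Phi(E)\lesssim\sum_i|I_i|^{1-q}\Bigl(\int_{I_i}|v'|\Bigr)^q\le2\eta^q .
\]
So again $\Phi(E)=0$. \qed

\subsection{Proof of Theorems \ref{T-H} and \ref{T-HD}}

Only Lemmas \ref{L-fub} and \ref{L-piece} are needed here, and the constants may depend on $v$. We have $\kappa+(s-1)(q-m)=\tau$, and $E\subset Z_L$ for some $L$. Let $\varepsilon(\ell)$ be the supremum of $|\nabla^kv(x)-\nabla^kv(y)|/|x-y|^\alpha$ over $x,y\in Q_0$ with $0<|x-y|\le\sqrt n\,\ell$. This function is bounded, and in cases 2) and 3) it tends to zero with $\ell$.

For $Q\subset Q_0$ of side $\ell$, apply Lemma~\ref{L-piece} to the Taylor polynomial of $v$ of degree $k$ at the centre of $Q$, with $\lambda\downarrow C\varepsilon(\ell)\ell^{s-1}$. It gives
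\[
\Phi(Q\cap Z_L)\lesssim\varepsilon(\ell)^{q-m}\ell^\tau .
\]
Summing over the cover \eqref{cover} proves everything except strictness for $\tau=n$, $q>m$, $\alpha>0$.

For that case we use the classical density argument (compare \cite{Bates,Mor}). We already know that $\Phi$ vanishes on Lebesgue null subsets of $\ZZ_{v,m}$. Fix $j\le m$ and let $Z=\{\rank\nabla v=j\}$. A bi-Lipschitz change of the variable $x$ preserves both $\Phi$-null sets and Lebesgue null sets. So, by the inverse function theorem in $C^{k,\alpha}$, we may work in a small dyadic cube in which
\[
v(x',x'')=(x',w(x',x'')),\qquad x'\in\R^j,\quad w\in C^{k,\alpha}.
\]
There $Z=\{f=0\}$, where $f=\partial w/\partial x''$ is of class $C^{k-1,\alpha}$.

The gradient of a $C^1$ function vanishes at the density points of its zero set. Hence there is a set $Z'\subset Z$ of full measure in $Z$, consisting of density points, on which all derivatives of $f$ of order at most $k-1$ vanish. By Taylor's formula, for $x\in Z'$,
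\[
|f(y)|\lesssim\dist(y,Z')^{s-1}=o(|y-x|^{s-1})\qquad\text{as }y\to x .
\]
Thus for each $\delta\in(0,1)$ the set $Z'$ is covered by the maximal cubes $R$ with $\sup_R|f|\le\delta\ell(R)^{s-1}$, and these are disjoint. Cut such a cube, of side $\ell$, into $\lesssim(\ell/\delta\ell^s)^j$ boxes whose sides in the variables $x'$ are at most $\delta\ell^s$. The image of each box has diameter $\lesssim\delta\ell^s$. Since $\mu+j+s(q-j)=n+(s-1)(m-j)\ge n$,
\[
\Phi(R)\lesssim\ell^{\mu+j}(\delta\ell^s)^{q-j}\le\delta^{q-m}|R| .
\]
Summing over $R$ and letting $\delta\to0$ gives $\Phi(Z')=0$, and hence $\Phi(Z)=0$. \qed

\end{document}
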